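\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ntt}[thm]{ }

\newcommand{\ra}{\rightarrow}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\Gg}{{\mathcal G}}
\newcommand{\Ss}{{\mathcal S}}
\newcommand{\Tt}{{\mathcal T}}
\newcommand{\Xx}{{\mathcal X}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Sn}{Sn}
\DeclareMathOperator{\Cor}{cor}

\title{On the Norm Principle for reductive groups over semi-local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that the Norm Principle passes from fields of characteristic 0 to
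finite syntomic extensions of arbitrary semi-local rings. We establish it
in this generality for reductive groups with no factors of type $D_n$,
$E_6$, $E_7$, and we allow factors of type $D_n$ which come from quadratic
forms or from isotropic involutions. For type $D_n$ the proof rests on an
explicit formula for the obstruction. The application is a positive answer
over semi-local rings to Serre's question on extensions of coprime degrees
for the classical groups in this list.
\end{abstract}

\section{Introduction}

Let $\varphi:G\ra T$ be a homomorphism from a reductive group to a torus
over a ring $R$, and let $S$ be a finite locally free $R$-algebra. One says
that the Norm Principle holds for $\varphi$ and $S/R$ if
$$
N^S_R(\varphi(G(S)))\subset\varphi(G(R)).
$$
For the spinor norm of a quadratic form over a field this is the theorem of
Knebusch, and for the multiplier of similitudes it is the theorem of
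Scharlau. For separable field extensions Gille \cite{Gi} and Merkurjev
\cite{Me} proved it for $R$-trivial elements, and Barquero and Merkurjev
\cite{BM} proved it for all groups without factors of type $D_n$
($n\geq4$), $E_6$, $E_7$. Recently Scavia \cite{Sc} added the factors
$Spin_q$, where $q$ is a quadratic form in characteristic different from 2.

Over semi-local rings the work has centred on the two classical examples.
Zainoulline \cite{Za} obtained Knebusch's theorem for simple extensions of
local domains of residue characteristic 0. Ojanguren, Panin and Zainoulline
\cite{OPZ} treated \'etale extensions with 2 invertible, and Gille and
Neher \cite{GN} proved the theorems of Knebusch and Scharlau for \'etale
extensions of any semi-local ring.

Our main result, Theorem \ref{main}, gives the Norm Principle for every
group covered by \cite{BM} and \cite{Sc}, and for some others, over every
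semi-local ring $R$. The ring may be singular, non-reduced or
non-Noetherian, and its residue fields may be finite or of characteristic
2. The extension $S/R$ may be any finite syntomic one; this includes simple
extensions, \'etale extensions and inseparable field extensions.

There are two ingredients. In \cite{Za} the Norm Principle serves to prove
a case of the Grothendieck--Serre conjecture. We argue in the opposite
direction. The data $(G,S,g)$ with $g\in G(S)$ come from a scheme which is
smooth over $\ZZ$, however bad $R$ may be, and the Norm Principle says that
a certain torsor is trivial. Liu's theorem on the unramified case of the
conjecture \cite{Liu}, a recent preprint, then reduces everything to fields
of characteristic 0 (Theorem \ref{transfer}). For $\QQ$-algebras the
theorem of Fedorov and Panin \cite{FP} is enough.

The second ingredient concerns an algebra with orthogonal involution
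$(A,\sigma)$ of arbitrary index over a field. If $z$ is a proper similitude
in general position over a quadratic extension, we show that the
obstruction to the Norm Principle for $z$ is the class of $\Nrd(z+\bar z)$
modulo spinor norms (Lemma \ref{formula}). Hence the Norm Principle for
$Spin(A,\sigma)$ always holds up to reduced norms, and it holds exactly if
$\sigma$ is isotropic. The formula also gives a short proof of the case of
\cite{Sc} that we need.

We do not settle the general groups of type $D_n$, $E_6$, $E_7$, and we do
not treat algebras which are not syntomic.

\section{Syntomic extensions and envelopes}

\begin{ntt}
Rings are commutative with unit. Reductive group schemes are smooth and
affine with connected fibres. By $G^{sc}$ and $G^{ad}$ we denote the simply
connected and the adjoint group attached to $G$, and by $\Res$ the Weil
restriction. Cohomology is \'etale.

Let $S$ be locally free of rank $d$ over $R$, and let $T$ be an $R$-torus.
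There is the norm $N^S_R:\Res_{S/R}T_S\ra T$, given by the determinant on
an \'etale cover splitting $T$. It is functorial in $T$, commutes with base
change and restricts to the $d$-th power on $T$. Direct images along finite
morphisms are exact in the \'etale topology, so the kernel of
$H^m(R,T)\ra H^m(S,T)$ is killed by $d$. If $R$ is semi-local, so is $S$.
\end{ntt}

\begin{ntt}\label{synt}
We call $S/R$ a finite syntomic extension of degree $d\geq1$ if $S$ is
locally free of rank $d$ and its fibres are local complete intersections.
The notion is stable under base change and composition. In particular, any
finite field extension is syntomic.

Consider the affine $\ZZ$-scheme of commutative algebra structures on a
free module of rank $d$ whose first basis vector is the unit. The syntomic
structures form an open subscheme $U_d$; let $\Ss_d\ra U_d$ be the
universal finite syntomic morphism. By \cite{St}, the scheme $U_d$ is smooth
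over $\ZZ$, and $\Ss_d$ is \'etale over a dense open subset of $U_d$. If
$R$ is semi-local, then $S$ has a basis beginning with 1, so it is induced
by a point of $U_d(R)$.
\end{ntt}

\begin{ntt}\label{env}
Let $H$ be a simply connected semisimple group scheme with centre $Z$.
Choose an embedding of $Z$ in a quasi-trivial torus $P$ and put
$$
\hat H=(H\times P)/Z,\qquad C=P/Z,
$$
where $Z$ is embedded antidiagonally in the product. Following \cite{BM} we
call $\hat H$ an envelope of $H$. The projection $\chi:\hat H\ra C$ has
kernel $H$, and the projection $\hat H\ra H^{ad}$ has kernel $P$.

An envelope exists over any base $B$. Indeed, the character group $X$ of
$Z$ is finite \'etale over $B$, and $Z$ embeds in $\Res_{X/B}\Gm$.
\end{ntt}

The next lemma is the version for rings of a reduction made in \cite{BM}.

\begin{lemma}\label{redenv}
Let $S$ be a finite locally free algebra over a semi-local ring $R$, and
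let $G$ be a reductive $R$-group. Assume the Norm Principle holds for $S/R$
and the map $\chi:\hat H\ra C$ of one envelope of $H=G^{sc}$. Then it holds
for $S/R$ and every homomorphism $\varphi$ from $G$ to a torus.
\end{lemma}

\begin{proof}
Put $G'=G\times_{G^{ad}}\hat H$. This is a central extension of $G$ by $P$,
hence a reductive group. Since $H^1(S,P)=1$, the map $G'(S)\ra G(S)$ is
onto. The natural map $H\ra G'$ identifies $H$ with the derived group of
$G'$. Let $\varphi':G'\ra T'=G'/H$ be the quotient torus. The composite of
$\varphi$ with $G'\ra G$ factors through $\varphi'$, so it suffices to treat
$\varphi'$.

The map $G'\ra\hat H\times_C T'$ is a morphism of $H$-torsors over $T'$,
and so it is an isomorphism. Take $g\in G'(S)$ and put
$t=N^S_R(\varphi'(g))$. By assumption the image of $t$ in $C(R)$ is
$\chi(h)$ for some $h\in\hat H(R)$. The pair $(h,t)$ is a point of $G'(R)$
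lying over $t$.
\end{proof}

\section{Reduction to the generic point}

\begin{ntt}\label{gs}
We use the following theorem \cite[Theorem 1.2]{Liu}. Let $O$ be a
Noetherian semi-local ring which is flat and geometrically regular over a
Dedekind ring. Then a torsor under a reductive $O$-group is trivial as soon
as it is trivial over the total ring of fractions of $O$. If $O$ contains
$\QQ$, this is proved in \cite{FP}.
\end{ntt}

\begin{lemma}\label{pull}
Let $W$ be a smooth quasi-affine $\ZZ$-scheme. Let $\Xx$ be a torsor under
a reductive $W$-group which is trivial at the generic points of $W$. Then
$w^*\Xx$ is trivial for every semi-local ring $R$ and every $w\in W(R)$.
\end{lemma}

\begin{proof}
The images of the closed points of $\Spec R$ form a finite set, so they lie
in an affine open $\Spec\Lambda\subset W$. The preimage of this open
contains all closed points, hence is the whole of $\Spec R$. Let $O$ be the
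semi-localization of $\Lambda$ at the finite set. The elements of $\Lambda$
inverted in $O$ lie in no maximal ideal after mapping to $R$, so $w$
factors through $\Spec O$. Over $O$ the torsor is trivial by \ref{gs}.
\end{proof}

\begin{thm}\label{transfer}
Let $B$ be a smooth affine $\ZZ$-scheme, and let $\varphi:\Gg\ra\Tt$ be a
homomorphism from a reductive $B$-group to a $B$-torus. Assume that for
each field $F$ of characteristic 0 and each $b\in B(F)$ the Norm Principle
holds for $b^*\varphi$ and all finite field extensions of $F$. Then for
each semi-local ring $R$ and each $b\in B(R)$ it holds for $b^*\varphi$ and
all finite syntomic extensions of $R$.
\end{thm}

\begin{proof}
Fix the degree $d$. Put $V=B\times U_d$, $\Ss=B\times\Ss_d$ and
$$
W=\Res_{\Ss/V}(\Gg_{\Ss}).
$$
A Weil restriction of a smooth affine scheme along a finite locally free
morphism is smooth and affine. Hence $W$ is smooth and quasi-affine over
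$\ZZ$ by \ref{synt}. Let $\gamma\in\Gg(\Ss\times_VW)$ be the tautological
point, and let $\tau\in\Tt(W)$ be the norm of $\varphi(\gamma)$.

Every homomorphism from $\Gg$ to a torus factors through the quotient by
the derived group $\Gg^{der}$, but we may not pass to that quotient without
changing the hypothesis. We therefore treat two cases.

Suppose first that $\varphi$ is the quotient map $\Gg\ra\Gg/\Gg^{der}$.
Then $\Xx=\varphi^{-1}(\tau)$ is a $\Gg^{der}$-torsor over $W$. Let $F$ be
the residue field of a generic point of $W$. It has characteristic 0. Since
$W\ra U_d$ is flat, this point lies over a generic point of $U_d$, so the
fibre of $\Ss$ over $F$ is the spectrum of a product of fields. The
hypothesis, applied to each factor, gives $\tau\in\varphi(\Gg(F))$. Thus
$\Xx$ is generically trivial. Now let $S/R$ be finite syntomic of degree
$d$, and let $g\in(b^*\Gg)(S)$. After a choice of basis of $S$ the triple
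$(b,S,g)$ is a point $w\in W(R)$, and $w^*\tau=N^S_R(\varphi(g))$. By Lemma
\ref{pull} the torsor $w^*\Xx$ has an $R$-point, as required.

In general we may assume that $B$ is connected. Let $\Tt_1\subset\Tt$ be
the subtorus which is the image of $\varphi$, and let $K=\ker\varphi$. Then
$\tau\in\Tt_1(W)$, and $\Xx=\varphi^{-1}(\tau)$ is a $K$-torsor for the
flat topology, generically trivial by the same argument. The group
$D=K/\Gg^{der}$ is of multiplicative type. Write $D^0$ for its maximal
subtorus and $K^0$ for the preimage of $D^0$ in $K$. The group $K^0$ is
reductive, and $\Xx/K^0$ is a torsor under the finite group $D/D^0$, so it
is finite over $W$. As $W$ is normal, the image in $\Xx/K^0$ of a generic
section of $\Xx$ extends to a section over $W$. Its preimage in $\Xx$ is a
generically trivial $K^0$-torsor, and we conclude by Lemma \ref{pull} as
before.
\end{proof}

\begin{ntt}\label{versal}
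The schemes $B$ will come from the usual construction of versal torsors.
Let $\Gamma$ be a smooth affine $\ZZ$-group which is an extension of a
finite constant group by a reductive one. Embed $\Gamma$ in $GL_N$. The
quotient $GL_N/\Gamma$ is smooth, and it is affine by \cite[\S9]{Al}. A
$GL_N$-torsor over a semi-local ring is trivial. Hence every
$\Gamma$-torsor over such a ring is a pull-back of $GL_N\ra GL_N/\Gamma$.
\end{ntt}

\section{The obstruction for spinor groups}

In this section $F$ is a field of characteristic 0, and $(A,\sigma)$ is a
central simple $F$-algebra of degree $2n\geq6$ with an orthogonal
involution.

\begin{ntt}\label{spin}
We write $Spin$, $O^+$, $GO^+$, $PGO^+$ for the groups attached to
$(A,\sigma)$ in \cite{KMRT}. Thus $z\in GO^+$ means that $\sigma(z)z$ is an
invertible scalar $\lambda$, the multiplier, and that $\Nrd(z)=\lambda^n$.
Let $Z$ be the centre of $Spin$. The kernel of $\pi:Spin\ra O^+$ gives an
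exact sequence $1\ra\mu_2\ra Z\ra\mu_2\ra1$, and hence an exact sequence
$$
F^*\xrightarrow{\ i\ }H^1(F,Z)\xrightarrow{\ j\ }F^*/(F^*)^2.
$$
The map $GO^+(F)\ra PGO^+(F)$ is onto. Let $\delta:GO^+(F)\ra H^1(F,Z)$ be
its composite with the connecting homomorphism, and let $I(F)$ be the image
of $\delta$. The class $j\delta(z)$ is the multiplier of $z$.

Let $\Sn(F)\subset F^*$ be the group of spinor norms of $O^+(F)$; it
contains the squares. On $O^+(F)$ the map $\delta$ is the spinor norm
followed by $i$. We have
\begin{equation}\tag{*}
i^{-1}(I(F))=\Sn(F).
\end{equation}
Indeed, if $i(a)=\delta(z)$, then the multiplier of $z$ is a square, and
after scaling $z\in O^+(F)$. So $a$ is a spinor norm modulo $\ker i$, and
$\ker i$ is generated by the squares and the spinor norm of $-1$.

The variety $O^+$ is rational by the Cayley transform. Therefore
$N^L_F(\Sn(L))\subset\Sn(F)$ for every finite extension $L/F$, by the Norm
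Principle for $R$-trivial elements \cite{Gi}, \cite{Me}.
\end{ntt}

The aim of the section is the following result. For split $A$ assertion
(2) is due to Scavia \cite{Sc}.

\begin{thm}\label{field}
Let $L/F$ be a finite field extension.
\begin{enumerate}
\item[(1)] We have $\Cor_{L/F}(I(L))\subset I(F)\cdot i(\Nrd A^*)$.
\item[(2)] If $A$ is split or $\sigma$ is isotropic, then
$\Cor_{L/F}(I(L))\subset I(F)$.
\end{enumerate}
\end{thm}

\begin{ntt}\label{genpos}
Let $L/F$ be quadratic, with conjugation denoted by a bar. We say that
$z\in GO^+(L)$ is in general position if $t=z^{-1}\bar z$ has $2n$ distinct
eigenvalues, none of them equal to $-1$.

Any $z$ can be moved into general position by multiplying it by an element
of $\pi(Spin(L))$, and this does not change $\delta(z)$. Indeed, general
position is an open condition on $\Res_{L/F}Spin$, whose $F$-points are
dense. The open set is non-empty, because over an algebraic closure $F_s$
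the element $t$ runs through all proper similitudes with a given
multiplier.

For $z$ in general position the algebra $L[t]$ is stable under $\sigma$. It
is also stable under the bar, since $\bar t=t^{-1}$. So it descends to a
$\sigma$-stable \'etale subalgebra $K\subset A$ of dimension $2n$. (A
subalgebra is obtained in a similar way in \cite{Sc}, from a self-adjoint
similitude and its conjugate.) The semisimple element $t$ lies in a maximal
torus of $GO^+$. Hence $K\otimes F_s$ is the algebra of diagonal matrices
$v=(v_1,\ldots,v_n,v'_1,\ldots,v'_n)$ in a hyperbolic basis, and $\sigma$
exchanges $v_k$ with $v'_k$. We put $E=K^\sigma$.
\end{ntt}

\begin{lemma}\label{formula}
Let $z$ be in general position, and put $f=z+\bar z$. Then $f\in A^*$, the
element $x=\sigma(f)f$ lies in $E^*$, and $N^E_F(x)=\Nrd(f)$. Moreover,
$$
\Cor_{L/F}(\delta(z))\in i(\Nrd(z+\bar z))\cdot I(F).
$$
\end{lemma}

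\begin{proof}
The element $f=z(1+t)$ is invertible and fixed by the bar. Let $\lambda$ be
the multiplier of $z$. Choose $\sqrt\lambda\in F_s$ and put
$$
g=z/\sqrt\lambda\in O^+(F_s),\qquad
u=(\sqrt\lambda\,(1+t))^{-1}\in(K\otimes F_s)^*.
$$
Then $g=fu$. From $\sigma(g)g=1$ and $\Nrd(g)=1$ we get
$x=(\sigma(u)u)^{-1}$ and $\Nrd(f)=\prod_k(u_ku'_k)^{-1}$. This proves the
assertions about $x$.

Let $T_0\subset O^+$ be the maximal torus of elements $v$ of $K$ with
$\sigma(v)v=1$, and put $T=\pi^{-1}(T_0)$. Lift $g$ to
$\tilde g\in Spin(F_s)$ and consider the Galois cocycle
$\theta_s=\tilde g^{-1}s(\tilde g)$. Since $f$ is defined over $F$, we have
$\pi(\theta_s)=u^{-1}s(u)$. Hence $\theta$ takes values in $T$. Its
restriction to $L$ takes values in $Z$ and represents $\delta(z)$.
Corestriction after restriction is the square, so the image of
$\Cor_{L/F}(\delta(z))$ in $H^1(F,T)$ is the class of $\theta^2$.

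To compute this class we write, over $F_s$,
$$
T=\{(a_1,\ldots,a_n;r)\mid r^2=a_1\cdots a_n\},
$$
where $r$ is a half-spin weight and $\pi(a;r)=(a,a^{-1})$. Let $M$ be the
$F$-torus of pairs $(v,c)\in\Res_{K/F}\Gm\times\Gm$ with $c^2=N^K_F(v)$.
Define
$$
\psi:M\ra T,\qquad
\psi(v,c)=(v_1/v'_1,\ldots,v_n/v'_n;\ v_1\cdots v_n/c).
$$
As $M$ is connected, $\psi$ is the only homomorphism lifting
$(v,c)\mapsto v/\sigma(v)$, and so it is defined over $F$. The formula shows
that $\psi(\pi(y),1)=y^2$ for $y\in T$, and that $\psi(1,-1)$ generates
$\ker\pi$.

Choose $c\in F_s$ with $c^2=N^K_F(u)=\Nrd(f)^{-1}$. Then
$$
\psi(u,c)^{-1}\cdot s(\psi(u,c))=\psi(\pi(\theta_s),s(c)/c)
=\theta_s^2\cdot\psi(1,s(c)/c).
$$
The left side is a coboundary. The last factor represents $i(\Nrd f)$,
which is its own inverse. Thus $\Cor_{L/F}(\delta(z))$ and $i(\Nrd f)$ have
the same image in $H^1(F,T)$. The kernel of $H^1(F,Z)\ra H^1(F,T)$ is the
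image of $(T/Z)(F)\subset PGO^+(F)$, so it lies in $I(F)$.
\end{proof}

\begin{rem}
By (*), the class $\Cor_{L/F}(\delta(z))$ lies in $I(F)$ if and only if
$\Nrd(z+\bar z)$ is a spinor norm. For an isometry $z$ the lemma agrees
with the formula $\det((1+t)/2)$ of Zassenhaus for the spinor norm of $t$.
\end{rem}

\begin{lemma}\label{split}
If $A$ is split, the element $\Nrd(f)$ of Lemma \ref{formula} lies in
$\Sn(F)$.
\end{lemma}

\begin{proof}
Let $\sigma$ be adjoint to a quadratic space $(V,q)$ with bilinear form
$b$. The $K$-module $V$ is free on one generator $v$. Write
$K=E\oplus E^-$, where $E^-$ consists of the skew elements. For $e\in E$
and $e'\in E^-$ the element $ee'$ is skew, so $b(ev,e'v)=b(v,ee'v)=0$.
Hence $V=Ev\perp E^-v$, and the $n$-dimensional subspace $V_0=Ev$ is
regular.

We have $b(fw,fw')=b(w,xw')$, and $x$ acts on $V_0$ with determinant
$N^E_F(x)=\Nrd(f)$. Therefore, modulo squares,
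$$
\det(q|_{fV_0})=\Nrd(f)\cdot\det(q|_{V_0}).
$$
Each of the two determinants is a product of $n$ non-zero values of $q$.
So $\Nrd(f)$ is, up to a square, the spinor norm of a product of $2n$
reflections.
\end{proof}

\begin{proof}[Proof of Theorem \ref{field}]
For a finite extension $F'/F$ put
$\Lambda(F')=\Sn(F')\cdot\Nrd(A_{F'}^*)$; if $A$ is split over $F$, put
$\Lambda(F')=\Sn(F')$ instead. In both cases the norm maps preserve
$\Lambda$. Let $J(F')=I(F')\cdot i(\Lambda(F'))$. We claim that
corestrictions preserve $J$. For quadratic extensions this follows from
\ref{genpos} and Lemmas \ref{formula} and \ref{split}. We reduce to that
case in the manner of \cite{BCM}.

Let $F'/F$ have odd degree, and let $\alpha\in H^1(F,Z)$ be such that
$\alpha_{F'}\in J(F')$. We show that $\alpha\in J(F)$. A representative
$\lambda\in F^*$ of $j(\alpha)$ is the multiplier of a proper similitude
over $F'$. Hermitian forms which become isometric over an extension of odd
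degree are isometric \cite{BL}, so $\lambda$ is the multiplier of a
similitude $z$ over $F$. If $z$ is improper, then there is an improper
isometry over $F'$. This forces $A_{F'}$ to be split
\cite[13.38]{KMRT}. Then $A$ is split as well, having exponent at most 2,
and we multiply $z$ by a reflection. So we may take $z$ proper, and then
$\alpha=\delta(z)i(a)$ with $a\in F^*$. By (*) we have $a\in\Lambda(F')$.
Taking the norm, we find an odd power of $a$ in $\Lambda(F)$. Hence
$a\in\Lambda(F)$ and $\alpha\in J(F)$.

Now let $L/F$ be any finite extension and $\beta\in J(L)$. Let $F'$ be the
fixed field of a Sylow 2-subgroup of the Galois group of a normal closure
of $L$. Then $L\otimes F'$ is a product of fields $L_k$, each a tower of
quadratic extensions of $F'$. So the restriction of $\Cor_{L/F}(\beta)$ to
$F'$, which equals $\prod_k\Cor_{L_k/F'}(\beta_{L_k})$, lies in $J(F')$.
Since $F'/F$ has odd degree, the claim follows. It gives (1), and (2) for
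split $A$.

Finally let $\sigma$ be isotropic. Over a splitting field $F'$ of $A$ it is
adjoint to an isotropic quadratic form, so $\Sn(F')=F'^*$. The group
$\Nrd(A^*)$ is generated by norms from finite splitting fields. Hence it
lies in $\Sn(F)$, and (2) follows from (1).
\end{proof}

\section{The Norm Principle}

\begin{ntt}\label{list}
Let $G$ be a reductive group over a semi-local ring $R$. Working on each
connected component of $\Spec R$, we have \cite[XXIV, \S5]{SGA}
$$
G^{sc}=\prod_k\Res_{R_k/R}H_k,
$$
where $R_k$ is a connected finite \'etale $R$-algebra and $H_k$ is a simply
connected $R_k$-group with irreducible root system. We call the $H_k$ the
simple factors of $G$. A simple factor will be called admissible if it is
one of the following:
\begin{enumerate}
\item[(a)] any group of type $A_n$, $B_n$, $C_n$, $G_2$, $F_4$ or $E_8$;
\item[(b)] the group $Spin_q$ of a regular quadratic form $q$ of rank
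$2n\geq8$;
\item[(c)] a twist of $Spin_{2n}$, $n\geq4$, by a $PGO_{2n}$-torsor, which
has a proper parabolic subgroup;
\item[(d)] a twist of the split group of type $E_6$ by an $F_4$-torsor,
that is, the isometry group of the cubic norm of an Albert algebra.
\end{enumerate}
\end{ntt}

\begin{thm}\label{main}
Let $R$ be a semi-local ring and $S/R$ a finite syntomic extension. Let $G$
be a reductive $R$-group whose simple factors are admissible. Then for every
homomorphism $\varphi$ from $G$ to an $R$-torus
$$
N^S_R(\varphi(G(S)))\subset\varphi(G(R)).
$$
\end{thm}

\begin{lemma}\label{family}
Let $H$ be an admissible group over a connected semi-local ring $R$. There
are a smooth affine $\ZZ$-scheme $B$, a simply connected semisimple
$B$-group $\Gg$ and a point $b\in B(R)$ with $b^*\Gg\cong H$, such that the
fibre of $\Gg$ at any field-valued point has the same type as $H$ and
belongs to the same item of \ref{list}.
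\end{lemma}

\begin{proof}
The group $H$ is the twist of a split group $H_0$ by a $\Gamma$-torsor,
where $\Gamma$ is $Aut(H_0)$, $O_{2n}$, $PGO_{2n}$ or $F_4$ respectively.
Take $B=GL_N/\Gamma$ as in \ref{versal}, and let $\Gg$ be the twist of
$H_0$ by the torsor $GL_N\ra B$. This settles (a), (b) and (d).

In case (c) replace $B$ by the scheme of pairs consisting of a proper
parabolic subgroup of $\Gg$ and a Levi subgroup of it. This scheme is
smooth and affine over $B$. The point $b$ lifts to it, since over an affine
base every parabolic subgroup has a Levi subgroup
\cite[XXVI, \S\S2--3]{SGA}.
\end{proof}

\begin{lemma}\label{charzero}
Let $H$ be an admissible group over a field $F$ of characteristic 0, and
let $\chi:\hat H\ra C$ be any envelope. The Norm Principle holds for $\chi$
and all finite field extensions of $F$.
\end{lemma}

\begin{proof}
Case (a) is covered by the theorem of Barquero and Merkurjev
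\cite[Theorem 1.1]{BM} quoted in the introduction.

In cases (b) and (c) we have $H=Spin(A,\sigma)$ with $A$ split or $\sigma$
isotropic. Let $\partial:C(F)\ra H^1(F,Z)$ be the connecting map of
$1\ra Z\ra P\ra C\ra1$. The central extension
$$
1\ra Z\ra\hat H\ra H^{ad}\times C\ra1
$$
shows that $\chi(\hat H(F))=\partial^{-1}(I(F))$, and likewise over
extensions of $F$. Since $\partial$ takes norms to corestrictions, Theorem
\ref{field}(2) applies.

In case (d) the structure group of the Albert algebra is an envelope of
$H$, with $P=\Gm$. It is $R$-trivial \cite{ACP}, so it satisfies the Norm
Principle by \cite{Me}. Lemma \ref{redenv} gives the result for any other
envelope.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $R$ is connected. For each simple factor $H_k$ take a
family $\Gg$ over $B$ as in Lemma \ref{family}, and choose an envelope of
$\Gg$ over $B$ as in \ref{env}. By Lemma \ref{charzero} this envelope
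satisfies the hypothesis of Theorem \ref{transfer}. Hence its pull-back
$\chi_k:\hat H_k\ra C_k$ to the semi-local ring $R_k$ satisfies the Norm
Principle for the syntomic extension $(S\otimes_RR_k)/R_k$.

The product of the groups $\Res_{R_k/R}\hat H_k$ is an envelope of
$G^{sc}$. The norm of the torus $\Res_{R_k/R}C_k$ along $S/R$ is the norm
of $C_k$ along $(S\otimes_RR_k)/R_k$, as one checks after splitting $R_k$.
So this envelope satisfies the Norm Principle for $S/R$, and Lemma
\ref{redenv} finishes the proof.
\end{proof}

For the two classical characters no condition on the index is needed.

\begin{cor}\label{classical}
Let $S/R$ be a finite syntomic extension of a semi-local ring. The Norm
Principle holds for $S/R$ and
\begin{enumerate}
\item[(1)] the spinor norm $S\Gamma_q\ra\Gm$ on the special Clifford group
of a non-singular quadratic form $q$ of rank at least 3;
\item[(2)] the spinor norm on the Clifford group, and the multiplier on the
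group of proper similitudes, of an Azumaya algebra of degree $2n\geq6$ with
a quadratic pair.
\end{enumerate}
\end{cor}

\begin{proof}
Assertion (1) is a case of Theorem \ref{main}. The homomorphisms in (2) are
twists of the split ones by $PGO_{2n}$-torsors, so they come from
$B=GL_N/PGO_{2n}$. By Theorem \ref{transfer} it suffices to treat fields of
characteristic 0. For the spinor norm see \ref{spin}. For the multiplier
apply $j$ to Theorem \ref{field}(1).
\end{proof}

\begin{rem}
Over a semi-local ring the image of the spinor norm in (1) consists of the
products of an even number of invertible values of $q$ \cite{GN}. Let $a$
be an invertible value of $q$ over $R$, and let $c$ be one over $S$. Then
$ac$ is a spinor norm over $S$, and $N^S_R(c)=a^{-d}N^S_R(ac)$, where $d$
is the degree. So $N^S_R(c)$ lies in the group generated by the invertible
values of $q$. This is the form of Knebusch's theorem considered in
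\cite{Za}, \cite{OPZ} and \cite{GN}.
\end{rem}

\section{Serre's question over semi-local rings}

\begin{ntt}\label{black}
Serre \cite{Se} asked whether a torsor under a connected linear group over
a field is trivial once it is trivial over finite extensions whose degrees
have no common factor. The answer is yes for simply connected groups of
classical type, without trialitarian factors, in characteristic different
from 2 \cite{BL}, \cite{Bl}. Bhaskhar \cite{Bh} showed how the Norm
Principle carries this over to reductive groups. Step 2 below is her
argument, applied to rings.
\end{ntt}

\begin{thm}\label{serre}
Let $R$ be a semi-local ring, and let $S_1,\ldots,S_r$ be finite syntomic
extensions of $R$ whose degrees $d_1,\ldots,d_r$ have no common factor. Let
$G$ be a reductive $R$-group whose simple factors are admissible and of
type $A_n$, $B_n$, $C_n$ or $D_n$. Then the map
$$
H^1(R,G)\ra\prod_{m=1}^rH^1(S_m,G)
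$$
has trivial kernel.
\end{thm}

\begin{proof}
Let $X$ be a $G$-torsor with a point over each $S_m$.

\emph{Step 1: $G$ is semisimple and simply connected.} By Shapiro's lemma
we may assume that $R$ is connected and that $G$ has a single simple
factor, defined over $R$. Take $(B,\Gg)$ as in Lemma \ref{family}. Embed
$\Gg$ in $GL_{N,B}$, which is possible by \cite[\S3]{Th}. As in
\ref{versal}, the scheme $B'=GL_{N,B}/\Gg$ is smooth and affine, and $X$ is
the pull-back of the torsor $\Xx=GL_{N,B}\ra B'$ along a point of $B'(R)$.

Put $V=B'\times U_{d_1}\times\cdots\times U_{d_r}$, and let $V_m\ra V$ be
the pull-back of $\Ss_{d_m}$. Let $W$ be the fibre product over $V$ of the
schemes $\Res_{V_m/V}(\Xx_{V_m})$. It is smooth and quasi-affine over
$\ZZ$, and our data define a point of $W(R)$. At a generic point of $W$ the
torsor $\Xx$ has points in \'etale algebras of degrees $d_1,\ldots,d_r$
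over a field of characteristic 0. The degrees of the field factors of these
algebras have no common divisor, so $\Xx$ is trivial there by \ref{black}.
Lemma \ref{pull} shows that $X$ is trivial.

\emph{Step 2: the general case.} We use the exact sequences
$$
1\ra P\ra G'\ra G\ra1,\qquad
1\ra G^{sc}\ra G'\xrightarrow{\varphi'}T'\ra1
$$
from the proof of Lemma \ref{redenv}. The obstruction to lifting $X$ to
$G'$ lies in $H^2(R,P)$ and is killed by each $d_m$. So $X$ lifts to a
$G'$-torsor $X'$. Since $H^1(S_m,P)=1$, there are points $x_m\in X'(S_m)$.
The class of the $T'$-torsor $X'/G^{sc}$ is also killed by each $d_m$.
Hence there is a $\varphi'$-equivariant map $p:X'\ra T'$, whose fibres are
$G^{sc}$-torsors.

Choose integers $a_m$ with $\sum a_md_m=1$, and put
$$
t=\prod_mN^{S_m}_R(p(x_m))^{a_m}\in T'(R).
$$
For each $l$ we have, in $T'(S_l)$,
$$
t/p(x_l)=\prod_mN^{S_m\otimes S_l}_{S_l}\bigl(p(x_m)/p(x_l)\bigr)^{a_m}.
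$$
The quotient $p(x_m)/p(x_l)$ lies in $\varphi'(G'(S_m\otimes S_l))$.
Theorem \ref{main}, applied over the semi-local ring $S_l$, gives
$t/p(x_l)\in\varphi'(G'(S_l))$. Thus the $G^{sc}$-torsor $p^{-1}(t)$ has a
point over every $S_l$. By Step 1 it has an $R$-point, and therefore so do
$X'$ and $X$.
\end{proof}

\begin{rem}
If all simple factors have type $A_n$, $B_n$ or $C_n$, the hypothesis is
stable under twisting, and the map of Theorem \ref{serre} is injective.
\end{rem}

\end{document}
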